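\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\numberwithin{equation}{section}

\def\Proof{\noindent{\it Proof -- }}
\def\FQSym{{\bf FQSym}}
\def\Sym{{\bf Sym}}
\def\Peak{{\bf Peak}}
\def\Val{{\bf Val}}
\def\K{{\mathbb K}}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\SG{{\mathfrak S}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\sR{{\sf R}}
\def\sL{{\sf L}}
\def\std{{\rm std}}
\def\id{{\rm id}}

\title[Monoids and peaks]{Hopf algebras of classes of permutations:\\ monoids and peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hopf subalgebras of the algebra of free quasi-symmetric
functions which are spanned by the sums over the classes of an equivalence
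relation on permutations. They are the algebras of plactic-like monoids,
together with exactly two exceptions, the peak algebra and the valley algebra.
The proof rests on a factorization of half-coproducts for the $\#$ product.
We deduce that exactly four of these Hopf algebras are cocommutative, and that
exactly five are stable under the composition of permutations.
\end{abstract}

\maketitle

\section{Introduction}

A large part of the known combinatorial Hopf algebras arise from a single
recipe: one splits each symmetric group into classes, and checks that the
class sums span a Hopf subalgebra of the Malvenuto-Reutenauer algebra $\FQSym$
\cite{MR,NCSF6}. Noncommutative symmetric functions \cite{NCSF1}, standard
tableaux \cite{PR}, planar binary trees \cite{LR,HNT} and twin binary trees
\cite{Gir} are obtained in this way. So is Rey's algebra of set partitions
\cite{Rey}, a variant of which is used by Novelli, Thibon and Toumazet
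\cite{NTT} to answer the question of the existence of a Hopf algebra indexed
by the terms of their free Bell polynomials.

In all these examples, the classes come from a monoid (hypoplactic, plactic,
sylvester, Baxter, Bell). Hivert and Nzeutchap \cite{HN} have isolated the two
properties of a monoid which make the construction work, see also
\cite{Pri,NT}. These are sufficient conditions only. The peak algebra
\cite{Ste,Nym} is spanned by class sums, and does not come from a monoid.
Criteria for an arbitrary relation to define a bialgebra have been given by
Marberg \cite{Mar} and Tang \cite{Tang}, but they do not say what the
solutions are.

We prove here the converse of the theorem of Hivert and Nzeutchap. Every Hopf
subalgebra of $\FQSym$ spanned by class sums comes from a plactic-like monoid,
except for the peak algebra and its image under complementation
(Theorem~\ref{th:main}). Dually, this describes all the Hopf quotients of
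$\FQSym$ obtained by identifying permutations. No commutativity, and no
compatibility with the weak order, is assumed.

When $12$ and $21$ lie in different classes, the monoid is easily recovered.
The difficulty is to show that nothing but peaks and valleys can occur
otherwise, although there are candidates for a first nontrivial partition in
every prime degree. We rule them out by computing the coproduct of the square
of a primitive element for the $\#$ product of \cite{AV,ANT}. This product is
free, so that the result can be read as a sequence of factorizations, from
which the degree of the primitive element is found to be $3$.

In the last section, we use the classification to characterize the descent
algebra and the peak algebra, first by cocommutativity, then by the internal
product.

\section{Class algebras}

\subsection{Free quasi-symmetric functions as functions on permutations}

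We work over a field $\K$ of characteristic $0$. As in \cite{NCSF6,NTT},
$\FQSym$ has bases $\G_\sigma$ and $\F_\sigma=\G_{\sigma^{-1}}$. We identify
$\sum_\sigma f(\sigma)\G_\sigma$ with the function $f$, and we evaluate $f$ on
any word $w$ without repeated letters by $f(w)=f(\std(w))$, where $\std$ is
the standardization. The product of $f$ and $g$, of degrees $p$ and $q$, is
then the function $w\mapsto f(w_1\cdots w_p)g(w_{p+1}\cdots w_{p+q})$, and the
coproduct is
\begin{equation}
\Delta f(\sigma,\tau)=\sum_{w\in\sigma\Cup\tau}f(w).
\end{equation}
Here $\sigma\Cup\tau$ is the set of shuffles of $\sigma$ with a copy of $\tau$
whose letters are greater than those of $\sigma$.

We write $+\infty$ and $-\infty$ for a letter greater, or smaller, than all
the other ones. Two components of the coproduct will be used constantly:
$\partial^\pm f(\sigma)$ is the sum of the values of $f$ on the words obtained
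by inserting $\pm\infty$ in $\sigma$.

Let $\sim$ be an equivalence relation on permutations, whose classes are
contained in the sets $\SG_n$, and let $H$ be the span of the indicator
functions $1_C$ of its classes. We say that $H$ is a \emph{class algebra} if
it is a Hopf subalgebra of $\FQSym$. In this case,
\begin{itemize}
\item[(H1)] each homogeneous component of $H$ contains the constant functions
and is stable under the pointwise product;
\item[(H2)] if $f\in H$ has degree $p$, the functions
$w\mapsto f(w_{i+1}\cdots w_{i+p})$ on $\SG_n$ are in $H$;
\item[(H3)] $\Delta H\subset H\otimes H$, and in particular
$\partial^\pm H\subset H$.
\end{itemize}
The \emph{complementation} $w_i\mapsto -w_i$ preserves the product and
reverses the coproduct, so that it permutes the class algebras.

\begin{note}{\rm
A nonscalar Hopf subalgebra having a basis of homogeneous nonnegative
functions with disjoint supports is a class algebra. Indeed, it contains
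$\G_1$, by an iterated coproduct, and therefore the constant functions.
The duals of the class algebras are the Hopf algebras of the
\emph{weakly bicompatible} permutation statistics of \cite{Tang}.
}\end{note}

\subsection{Monoids and peaks}

A congruence $\equiv$ on the free monoid over the positive integers is
\emph{good}, or \emph{plactic-like}, if
\begin{itemize}
\item[(i)] $u\equiv v$ if and only if $u$ is a rearrangement of $v$ and
$\std(u)\equiv\std(v)$;
\item[(ii)] $u\equiv v$ implies that the restrictions of $u$ and $v$ to any
interval of the alphabet are congruent.
\end{itemize}
The sums of the $\F_\sigma$ over the classes of permutations of a good
congruence span a class algebra \cite{HN}, \cite[Theorem 2.1]{NT}. Its
relation is given by $\sigma\sim\tau$ iff $\sigma^{-1}\equiv\tau^{-1}$. The
equality of words gives $\FQSym$, and the hypoplactic congruence gives the
algebra $\Sym$ of functions of the descent set. The commutation of all letters
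gives the algebra $\K[\G_1]$ of constant functions.

A \emph{peak} of $w$ is an index $i$ such that $w_{i-1}<w_i>w_{i+1}$. The
functions of the peak set form a class algebra $\Peak$ \cite{Ste,BMSW}. Its
complement $\Val$ consists of the functions of the set of valleys. Neither of
them comes from a good congruence, since $12\equiv21$ forces all letters to
commute.

\begin{theorem}\label{th:main}
The class algebras are the algebras of the good congruences, $\Peak$ and
$\Val$.
\end{theorem}

This is the conjunction of Propositions \ref{pr:monoid}, \ref{pr:first} and
\ref{pr:peak} below.

\begin{example}{\rm
Let $p$ be a prime. Since the $q$-binomial coefficients of order $p$, other
than the extreme ones, are divisible by $[p]_q$, the inversion number modulo
$p$ is uniformly distributed on each $\sigma\Cup\tau\subset\SG_p$ with
$\sigma,\tau$ nonempty. The corresponding partition of $\SG_p$, together with
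the one-block partitions of the smaller groups, satisfies (H1)--(H3) up to
degree $p$. Thus, Theorem \ref{th:main} cannot be proved by looking only at
the first degree in which $\sim$ is nontrivial.
}\end{example}

\subsection{Reconstruction of the monoid}

\begin{proposition}\label{pr:monoid}
If $12\not\sim21$ in a class algebra $H$, then $H$ is the algebra of a unique
good congruence. Moreover, $H$ contains $\Sym$.
\end{proposition}

\Proof
By (H2), equivalent permutations have the same descents. For
$\sigma\in\SG_n$, let $\sigma^i$ be the word obtained by inserting $+\infty$
at position $i$. These $n+1$ words have distinct descent sets. Indeed, for
$i<l<j$, $l$ is a descent of $\sigma^i$ iff $l-1$ is a descent of $\sigma^j$.
If the two sets were equal, the descent $i$ of $\sigma^i$ would thus propagate
up to $j-1$, which is not a descent of $\sigma^j$.

Let $\sigma\sim\tau$ and let $C$ be the class of $\sigma^i$. Then
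$\partial^+1_C$ takes the value $1$ at $\sigma$, hence at $\tau$, so that
$\tau^j\in C$ for some $j$. As $\tau^j$ has the descents of $\sigma^j$, we
have $j=i$. Therefore,
\begin{equation}\label{eq:ins}
\text{$\sim$ is preserved by the insertion of $+\infty$ at a given position.}
\end{equation}
The same holds for $-\infty$, by complementation.

Set $u\equiv v$ if $u$ is a rearrangement of $v$ and
$\std(u)^{-1}\sim\std(v)^{-1}$. This is the only relation which satisfies (i)
and induces $\sim$. Now, $\std(ux)^{-1}$ and $\std(xu)^{-1}$ are obtained from
$\std(u)^{-1}$ by inserting respectively $+\infty$ and $-\infty$, at a
position depending only on $x$ and on the multiset of letters of $u$. Hence
$\equiv$ is a congruence. Finally, restricting $u$ to an interval amounts to
taking a factor of $\std(u)^{-1}$, so that (ii) follows from (H2).
\qed

\section{The $\#$ product and the half-coproducts}

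\subsection{Factorizations}

Let $\cA_d$ be the space of functions on $\SG_{d+1}$. We say that $f\in\cA_d$
has \emph{order} $|f|=d$, and we set $H_d=H\cap\cA_d$.
\emph{From now on, juxtaposition denotes the $\#$ product} of \cite{AV,ANT}:
\begin{equation}
(fg)(w)=f(w_1\cdots w_{p+1})\,g(w_{p+1}\cdots w_{p+q+1})
\qquad(|f|=p,\ |g|=q).
\end{equation}
It makes $\cA=\bigoplus_d\cA_d$ a graded algebra with unit $1\in\cA_0$. By
(H1) and (H2), every class algebra is stable under this product.

Let $A$ and $D$ be the indicator functions of $12$ and $21$, and $c=A+D$. A
word in $A,D$ is the indicator function of a descent class, and we call it the
\emph{descent word} of its elements. The constant functions of order $d$ are
the multiples of $c^d$. The space $\cA c$ consists of the functions which do
not depend on the last letter, and $\cA\cA_1$ of those which depend on it only
through its comparison with the preceding one.

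The following lemma is a consequence of the freeness of $\cA$, proved in
\cite{ANT}. We give a direct argument. All elements are assumed to be
homogeneous.

\begin{lemma}\label{lem:fact}
The algebra $\cA$ has no zero divisors. If $fg=f'g'\neq0$ with
$|f|\geq|f'|$, then $f=f'h$ and $g'=hg$ for some $h$.
\end{lemma}

\Proof
Let $u\circ v$ be obtained from $u$ by replacing its last letter by a copy of
$v$, all of whose letters compare with the rest of $u$ as this last letter
did. Then $(fg)(u\circ v)=f(u)g(v)$, whence the first statement. For the
second one, choose $v$ with $g(v)\neq0$ and set $h(u)=g'(u\circ v)/g(v)$.
Evaluating $fg=f'g'$ on the words $u\circ v$ gives $f=f'h$, and $g'=hg$
follows by cancellation.
\qed

For $|f|\geq1$, let $f^\pm(u)=f(u,\pm\infty)$ and
${}^\pm\! f(u)=f(\pm\infty,u)$, and set
\begin{equation}
\sR^\pm f=f-f^\pm c,\qquad \sL^\pm f=f-c\,({}^\pm\! f).
\end{equation}
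The kernel of $\sR^\pm$ is $\cA c$, we have $(\sR^\pm f)^\pm=0$, and
$\sR^\pm(gf)=g\,\sR^\pm f$. Symmetric statements hold for $\sL^\pm$. It
follows that in order at least $2$,
\begin{equation}\label{eq:N}
\sR^+\sL^+\ \text{and}\ \sR^-\sL^-\ \text{vanish on}\ \cN:=c\cA+\cA c.
\end{equation}

\begin{lemma}\label{lem:const}
If $y$ lies in $\cA c$ or in $c\cA$, and $\partial^+y$ is constant, then $y$
is constant.
\end{lemma}

\Proof
Suppose that $y=zc^p$ with $p\geq1$, $|z|\geq1$ and $z\notin\cA c$. Then
$\partial^+y=(\partial^+z)c^p+p\,zc^{p-1}$. If this is constant, cancelling
$c^{p-1}$ gives $z\in\cA c$, a contradiction. The other case is symmetric.
\qed

\subsection{Half-coproducts}

For $0\leq q<|f|$, let $\Delta_qf\in\cA_{|f|-1-q}\otimes\cA_q$ be the
component of $\Delta f$ for which $\tau$ has $q+1$ letters. In the spirit of
the bidendriform structure of \cite{Foi}, we split it in two ways,
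\begin{equation}
\Delta_qf=\Phi_qf+\bar\Phi_qf=\Gamma_qf+\bar\Gamma_qf,
\end{equation}
where $\Phi_q$ is the sum over the shuffles \emph{ending} with a letter of
$\tau$, and $\Gamma_q$ is the sum over those \emph{beginning} with a letter of
$\tau$. For example,
\begin{equation}
\Phi_0f=f^+\otimes1,\qquad\Gamma_0f={}^+\! f\otimes1,\qquad
\bar\Phi_{|f|-1}f=1\otimes f^-.
\end{equation}

\begin{lemma}\label{lem:prod}
For $1\leq q<\min(|f|,|g|)$, we have in the algebra $\cA\otimes\cA$
\begin{equation}\label{eq:prod}
\begin{split}
\Delta_q(fg)={}&\sum_{i+j=q}(\Phi_if)(c\otimes1)(\Gamma_jg)
+\sum_{i+j=q-1}(\bar\Phi_if)(1\otimes c)(\bar\Gamma_jg)\\
&+(f\otimes1)(\bar\Gamma_qg)+(\bar\Phi_qf)(g\otimes1).
\end{split}
\end{equation}
\end{lemma}

\Proof
For $w\in\sigma\Cup\tau$, the factors of $w$ read by $f$ and by $g$ share one
letter. Each of them contains a letter of $\sigma$, by the bound on $q$. If
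the shared letter belongs to $\tau$, then $\tau$ is cut into two factors
overlapping in one letter and $\sigma$ into two disjoint factors. This gives
the first sum. If it belongs to $\sigma$, the roles are exchanged. We obtain
the second sum when both factors of $\tau$ are nonempty, and the last two
terms otherwise.
\qed

\section{The first nontrivial degree}

\subsection{A primitive element}

\begin{proposition}\label{pr:first}
Let $H\neq\K[\G_1]$ be a class algebra in which $12\sim21$. Then $H$ contains
$AD$ or $DA$.
\end{proposition}

Let $\nu\geq2$ be the least order in which $H$ contains a nonconstant
function. Subtracting its mean value from the indicator function of a class,
we obtain $f\in H_\nu$ of sum $0$ which vanishes nowhere. Each $\Delta_qf$ is
constant by (H3), and has sum $0$. Thus $f$ is primitive, and in particular
$\partial^\pm f=0$. We write $\Phi_q,\Gamma_q$ for $\Phi_qf,\Gamma_qf$, so
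that $\bar\Phi_qf=-\Phi_q$ and $\bar\Gamma_qf=-\Gamma_q$. Set
\begin{equation}
U=\sR^+f,\qquad V=\sL^+f.
\end{equation}
Both are nonzero by Lemma \ref{lem:const}.

Since $ff\in H$, we have $\Delta_q(ff)\in\cA\otimes c^q$ for $q<\nu$. Hence,
by \eqref{eq:prod}, for $1\leq q<\nu$ and modulo $\cA\otimes c^q$,
\begin{equation}\tag{$E_q$}
(U\otimes1)\Gamma_q+\Phi_q(V\otimes1)\equiv
\sum_{\substack{i+j=q\\ i,j\geq1}}\Phi_i(c\otimes1)\Gamma_j
+\sum_{i+j=q-1}\Phi_i(1\otimes c)\Gamma_j.
\end{equation}
For a linear form $\theta$ on $\cA_q$, we write
$\Phi_q^\theta=(\id\otimes\theta)\Phi_q$, and similarly $\Gamma_q^\theta$.

Let $k$ be the least $q\geq1$ such that $\Phi_q$ or $\Gamma_q$ is not in
$\cA\otimes c^q$. Let $k'$ be the least $q\geq1$ such that $\Phi_{\nu-1-q}$ or
$\Gamma_{\nu-1-q}$ is not in $c^q\otimes\cA$. These indices are infinite if
there is no such $q<\nu$. Replacing $f$ by its complement exchanges the two
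tensor factors, up to sign and complementation, and thus exchanges $k$ and
$k'$. It also exchanges $AD$ and $DA$. We may therefore assume that
\begin{equation}
k\leq k'.
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{lem:pos}
If $k\geq2$, then $f^+$ is not constant.
\end{lemma}

\Proof
Let $\sigma$ be the identity of $\SG_{\nu-1}$. As $k\geq2$,
$\Phi_1(\sigma,12)=\Phi_1(\sigma,21)$. If $f^+$ is constant, the left-hand
side is a sum of $\nu$ terms equal to $f(\id)$. The right-hand side runs over
the insertions of $+\infty$ in an increasing word, except for the last one, so
that it equals $-f(\id)$ since $\partial^+f=0$. Thus $f(\id)=0$, which is
false.
\qed

In particular $k$ is finite, for otherwise $k'$ would be infinite and $f^+$
would be constant. The next lemma does not use the assumption $k\leq k'$.

\begin{lemma}\label{lem:m}
If $k$ is finite, there exist nonzero $a,b\in\cA_{\nu-1-k}$,
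$m\in\cA_{k+1}$ and $\alpha\in\cA_k$ such that
\begin{equation}
U=am,\qquad V=mb,\qquad
\Phi_k\equiv a\otimes\alpha,\qquad\Gamma_k\equiv-b\otimes\alpha
\pmod{\cA\otimes c^k}.
\end{equation}
Moreover, $m^+={}^+m=0$, $m\notin\cN$, and $\alpha$ is neither in $c\cA$ nor
in $\cA c$.
\end{lemma}

\Proof
The right-hand side of $(E_k)$ is in $\cA\otimes c^k$. Hence
$U\Gamma_k^\theta+\Phi_k^\theta V=0$ for every $\theta$ vanishing on $c^k$.
For some such $\theta$, one of $a=\Phi_k^\theta$ and $b=-\Gamma_k^\theta$ is
nonzero, and then both are. From $Ub=aV$ and Lemma \ref{lem:fact}, we get
$U=am$ and $V=mb$. For any other $\theta$, the same lemma applied to
$a(m\Gamma_k^\theta)=-\Phi_k^\theta(mb)$ shows that
$(\Phi_k^\theta,\Gamma_k^\theta)$ is a multiple of $(a,-b)$. This defines a
nonconstant $\alpha$, up to an additive constant.

As $U^+={}^+V=0$, we have $m^+={}^+m=0$. Thus $\sR^+\sL^+m=m$, and
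$m\notin\cN$ by \eqref{eq:N}.

Finally, if the last letter of the second argument of $\Phi_k$ is its minimum,
it can be regarded as a new maximum at the end of the first argument:
\begin{equation}
\Phi_k\bigl(\sigma,(\tau,-\infty)\bigr)
=-\Phi_{k-1}\bigl((\sigma,+\infty),\tau\bigr).
\end{equation}
The right-hand side does not depend on $\tau$, so that $\alpha^-$ is constant.
If $\alpha$ were in $\cA c$, then $\alpha=\alpha^-c$ would be constant. The
same argument with $\Gamma_k$ shows that $\alpha\notin c\cA$.
\qed

\subsection{Proof of Proposition \ref{pr:first}}

\subsubsection{The case $k\geq2$, $2k<\nu$ is impossible}

We have $\sR^-\sL^-(\alpha^2)=(\sL^-\alpha)(\sR^-\alpha)\neq0$. Hence, by
\eqref{eq:N}, there is a linear form $\theta$ on $\cA_{2k}$ which vanishes on
$\cN$ and has $\theta(\alpha^2)=1$. On the right-hand side of $(E_{2k})$,
every term has its second factor in $\cN$, except for the term $i=j=k$. With
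$y=\Phi_{2k}^\theta$ and $z=\Gamma_{2k}^\theta$, we obtain $amz+ymb=-acb$,
that is,
\begin{equation}
a(mz+cb)=-y(mb).
\end{equation}
The left-hand side is nonzero, since $mz=-cb$ would give $m\in c\cA$. By Lemma
\ref{lem:fact}, $-mb=s(mz+cb)$ for some $s$ of order $k$, and then $m=st$ with
$t$ of order $1$. As $m^+=0$, $t$ is a multiple of $D$. Thus $U\in\cA D$,
which means that
\begin{equation}\label{eq:depth1}
f=f^+A+f^-D,\qquad U=WD,\quad\text{where } W=f^--f^+.
\end{equation}

The equality $\partial^\pm f(\sigma)=0$ expresses $-f^\pm(\sigma)$ as a sum of
values of $f$ on words which end with the last letter of $\sigma$. By
\eqref{eq:depth1}, each of these values depends on this letter only through
the last letter of the descent word of $\sigma$. Hence $f^+$ and $f^-$ are in
$\cA\cA_1$, and $W=W^+A+W^-D$.

Now compare $\Phi_1(\sigma,21)$ and $\Phi_1(\sigma,12)$ term by term. By
\eqref{eq:depth1}, exchanging the two large letters has no effect unless they
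occupy the last two positions. Therefore
\begin{equation}
W^+(\sigma)=\Phi_1(\sigma,21)-\Phi_1(\sigma,12)=0,
\end{equation}
since $k\geq2$. By complementation, $k'\geq2$ gives $W^-=0$. Thus $U=0$, a
contradiction.

\subsubsection{The case $k\geq2$, $2k\geq\nu$ is impossible}

Let $r=\nu-1-k$. As $r<k\leq k'$, the functions $a$ and $b$ are constant.
After rescaling $m$, we have
\begin{equation}
U=c^rm,\qquad V=\kappa\,mc^r\qquad(\kappa\in\K,\ \kappa\neq0).
\end{equation}

Suppose first that $r=0$. Then $(\kappa-1)m=V-U=f^+c-c\,({}^+\! f)$ is in
$\cN$. So $\kappa=1$, and $f^+\in c\cA$ by Lemma \ref{lem:fact}. Moreover,
$\partial^+(f^+)(\sigma)=\Phi_1(\sigma,12)$ is constant, because $\nu-2<k'$.
By Lemma \ref{lem:const}, $f^+$ is constant, which contradicts Lemma
\ref{lem:pos}.

Suppose now that $r\geq1$, and let $\mathcal W_q=c\cA_{q-1}+\K\,\alpha
c^{q-k}$. We claim that
\begin{equation}\label{eq:W}
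\Phi_q\in\cA\otimes\mathcal W_q\qquad(k\leq q<\nu).
\end{equation}
This holds for $q=k$. Let $q>k$, and consider the right-hand side of $(E_q)$.
A term with $i<k$ has its second factor in $c\cA$. A term with $i\geq k$ has
$j<k$, since $q<2k$, so that its second factor is in
$\mathcal W_ic^{q-i}\subset\mathcal W_q$ by induction. Hence
$U\Gamma_q^\theta+\Phi_q^\theta V=0$ for every $\theta$ vanishing on
$\mathcal W_q$. If $y=\Phi_q^\theta$ is nonzero, Lemma \ref{lem:fact} gives
$U=yM$ and $V=-M\Gamma_q^\theta$ for some $M$. But $|y|<r$ and $U=c^rm$, so
that $M$ is a multiple of $c^{r-|y|}m$. Then $V\in c\cA$, which is impossible
since ${}^+V=0$ and $V\neq0$. This proves \eqref{eq:W}.

For $q=\nu-1$, \eqref{eq:W} reads $f^-\in c\cA+\K\,\alpha c^r$. On the other
hand, $f=c\,({}^+\! f)+\kappa\,mc^r$ implies
$f^-\in c\cA+\kappa\,mc^{r-1}$. Thus
$(\kappa m-\lambda\alpha c)c^{r-1}\in c\cA$ for some scalar $\lambda$.
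Applying $\sL^+$ and cancelling $c^{r-1}$, we find
$\kappa m-\lambda\alpha c\in c\cA$. So $m\in\cN$, a contradiction.

\subsubsection{The case $k=1$}

For a descent word $\delta$, let $w_\delta$ be the permutation with descent
word $\delta$ in which each letter is greater than all the preceding ones, or
smaller than all of them. Its factors have the same property. Therefore
\begin{equation}\label{eq:theta}
\theta(y)=\sum_\delta(-1)^{|\delta|_D}\,y(w_\delta),
\end{equation}
where $|\delta|_D$ counts the letters $D$, is an algebra morphism
$\cA\to\K$. It satisfies $\theta(c)=0$, and $\theta(y)=y(12)-y(21)$ in order
$1$. Set $y_q=\Phi_q^\theta$ and $z_q=\Gamma_q^\theta$. In Lemma \ref{lem:m},
we can take $a=y_1$ and $b=-z_1$.

Since $m^+={}^+m=0$, the support of $m$ is contained in $\{132,231\}$. By
definition, $-y_1(\sigma)$ is the sum of the values of $U=y_1m$ on the words
of $\sigma\Cup21$ which end with a letter of $21$. Only the concatenation
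contributes, so that $-y_1=m(132)\,y_1$. In the same way, $z_1(\sigma)$ is the
sum of the values of $V=-mz_1$ on the words of $\sigma\Cup12$ which begin with
a letter of $12$, so that $z_1=-m(231)\,z_1$. Hence $m=-AD$, and
\begin{equation}
U=-y_1AD,\qquad V=ADz_1.
\end{equation}

We claim that $y_{q-1}=y_qA$ and $z_{q-1}=-Dz_q$ for $2\leq q<\nu$. Assume
this for the smaller values of $q$, and write $y=y_{q-1}$, $z=z_{q-1}$. Then
$U=-yA^{q-1}D$ and $V=-A(-D)^{q-1}z$. Applying $\theta$ to $(E_q)$, we get
\begin{equation}
Uz_q+y_qV=y\sum_{i=1}^{q-1}A^{q-1-i}(A+D)(-D)^{i-1}z
=y\bigl(A^{q-1}-(-D)^{q-1}\bigr)z,
\end{equation}
that is,
\begin{equation}
(y-y_qA)(-D)^{q-1}z=yA^{q-1}(z+Dz_q).
\end{equation}
The left-hand side is supported on permutations with a descent at $|y|+1$,
and the right-hand side on permutations with no descent there. So both vanish,
which proves the claim.

As $y_{\nu-1}$ and $z_{\nu-1}$ are scalars, we have obtained
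\begin{equation}
U=-\lambda A^{\nu-1}D,\qquad V=\mu AD^{\nu-1}\qquad(\lambda,\mu\neq0).
\end{equation}
Consequently, $\sR^-f=\sR^-U=\lambda A^\nu$. If $k'$ were finite, Lemma
\ref{lem:m} for the complement of $f$ would give $\sR^-f=a'm'$ with
$|m'|\geq2$ and ${}^-m'=0$. But $m'$ would be proportional to a power of $A$,
for which ${}^-m'\neq0$. Hence $k'$ is infinite, and $f^+$ and ${}^+\! f$ are
constant. Then $f-U$ and $f-V$ are constant, and they agree on the identity.
Thus $U=V$, which forces $\nu=2$. Finally, $f$ differs from $-\lambda AD$ by a
constant, so that $AD\in H$.
\qed

\section{The peak algebra}

If $AD\in H$, then $H$ contains $\Peak$, by (H1) and (H2). In particular, we
may multiply any element of $H$ pointwise by the indicator function of a
condition on the peaks.

\subsection{Reduction to descents}

For a descent word $\delta$, let
\begin{equation}
I^+\delta=\delta A+\sum_j\delta_{<j}\,AD\,\delta_{>j},\qquad
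I^-\delta=\delta D+\sum_j\delta_{<j}\,DA\,\delta_{>j},
\end{equation}
where $\delta_{<j}$ and $\delta_{>j}$ are the parts of $\delta$ before and
after its $j$th letter. These are the descent words produced by inserting
$\pm\infty$ anywhere after the first letter of a permutation. Since
$AD-DA=[A-D,\delta_j]$, the sums telescope, and
\begin{equation}\label{eq:tel}
I^+\delta-I^-\delta=(A-D)\delta.
\end{equation}

\begin{lemma}\label{lem:depth}
Let $H$ be a class algebra containing $AD$. If $H_d\subset\cA\cA_1$ for all
$d\geq1$, then $H\subset\Sym$.
\end{lemma}

\Proof
We show by induction on $e\geq1$ that $H_d\subset\cA_{d-e}\cA_1^e$ for all
$d\geq e$. Assume this for $e$, and let $f\in H_d$ with $d>e$. Write
$f=\sum_\varepsilon f_\varepsilon\varepsilon$, where $\varepsilon$ runs over
the descent words of length $e$. Let $\psi(\varepsilon)$ be the class of
$f_\varepsilon$ modulo $\cA_{d-e-1}\cA_1$, and extend
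$\varepsilon\mapsto f_\varepsilon$ and $\psi$ linearly. We have to prove that
$\psi=0$.

In $\partial^\pm f$, the terms in which the new letter is among the first
$d-e+1$ ones belong to $\cA_{d-e-1}\cA_1^e$. So does $\partial^\pm f$ itself,
by induction. The other terms add up to $\sum_\delta f_{I^\pm\delta}\,\delta$,
with $\delta$ of length $e-1$. Hence, using \eqref{eq:tel},
\begin{equation}\label{eq:psi}
\psi(I^+\delta)=\psi(I^-\delta)=0,\qquad\psi(A\delta)=\psi(D\delta).
\end{equation}
This settles the case $e=1$. For $e\geq2$, we can also apply \eqref{eq:psi}
after multiplying $\psi(\varepsilon)$ by the indicator function of any
condition on the positions of the factors $AD$ in $\varepsilon$.

Keeping only the words which begin with $AD$, the last equality of
\eqref{eq:psi} shows that $\psi$ vanishes on them. Let now
$\varepsilon=A^p\rho$, with $p\geq2$ and $\rho$ empty or beginning with $D$.
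Keep only the words having no factor $AD$ within their first $p$ letters. The
only such term of $I^+(A^{p-1}\rho)$ is $\varepsilon$, so that
$\psi(\varepsilon)=0$. Thus $\psi$ vanishes on all words beginning with $A$,
and on the other ones by \eqref{eq:psi}.
\qed

\subsection{Reduction to peaks}

\begin{proposition}\label{pr:peak}
Let $H$ be a class algebra in which $12\sim21$. If $AD\in H$, then $H=\Peak$.
If $DA\in H$, then $H=\Val$.
\end{proposition}

\Proof
By complementation, it suffices to treat the first case. Let $f\in H$ have
order at least $2$. Apply to \eqref{eq:prod}, with $q=1$ and $g=AD$, the form
$\theta(y)=y(12)-y(21)$ on the second factor. It kills $\Delta_1f$,
$\Delta_1g$ and $\Delta_1(fg)$, since $H_1=\K c$. What remains is
\begin{equation}
(\sR^+f)(\Gamma_1g)^\theta+(\Phi_1f)^\theta\,\sL^+g=0.
\end{equation}
Here $(\Gamma_1g)^\theta=1$ and $\sL^+g=AD$, so that
\begin{equation}\label{eq:end}
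f\in\cA c+\cA\,AD.
\end{equation}
By Lemma \ref{lem:depth}, $H\subset\Sym$.

Let $f[\gamma]$ be the value of $f$ on the descent class $\gamma$, extended
linearly in $\gamma$, and set $E=A-D$. We claim that, for all $f\in H$ and all
descent words $u,\delta$,
\begin{equation}\label{eq:moves}
f[uDE]=0,\qquad f[EA\delta]=0,\qquad f[uDEA\delta]=0.
\end{equation}
The first equality follows from \eqref{eq:end}. We prove the other ones by
induction on the number of letters after $E$. We have
$\Delta f(12,\sigma)=\Delta f(21,\sigma)$, and in the difference the shuffles
in which the two small letters are not adjacent cancel. If $\gamma$ is the
descent word of $\sigma$, this gives
\begin{equation}\label{eq:p2}
f[EA\gamma]+\sum_jf[\gamma_{<j}DEA\gamma_{>j}]+f[\gamma DE]=0.
\end{equation}
For $\gamma=\delta$, all terms but the first vanish by induction, whence
$f[EA\delta]=0$.

For the third equality, write $uD=vD^p$, with $p\geq1$ and $v$ empty or ending
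with $A$, and let $l$ be the length of $v$. Multiply $f$ by the indicator
function of the words in which no factor $AD$ begins at one of the positions
$l+1,\ldots,l+p+1$. This does not change $f[vD^pEA\delta]$. Now apply
\eqref{eq:p2} to $\gamma=vD^p\delta$. The first term and the terms with
$j\leq l$ have a factor $AD$ beginning at $l+2$. Those with $l<j<l+p$ have one
beginning at $j+2$. So they all vanish. The terms with $j>l+p$ and the last
term vanish by induction, and the remaining one is $f[vD^pEA\delta]$. This
proves \eqref{eq:moves}.

Cutting a descent word in the middle of each factor $AD$ yields blocks
$D^iA^j$, whose lengths encode the peak set. By \eqref{eq:moves} and
$H_1=\K c$, the value of $f$ does not change when a block $D^iA^j$ is replaced
by $D^{i+1}A^{j-1}$, as long as the peak set is preserved. Thus $f\in\Peak$.
\qed

This completes the proof of Theorem \ref{th:main}.

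\section{Applications}

\subsection{Dimensions}

\begin{corollary}
A class algebra other than $\K[\G_1]$, $\Peak$ and $\Val$ contains $\Sym$.
Hence the dimensions of its homogeneous components are at least $2^{n-1}$, and
its dual projects onto $QSym$.
\end{corollary}

Thus, the only sequences of dimensions which go below $2^{n-1}$ are the
constant sequence and the Fibonacci numbers. Also, the use of a monoid in
\cite{Rey,NTT} is forced: any class algebra indexed by set partitions comes
from a good congruence.

\subsection{Cocommutativity}

\begin{theorem}\label{th:cocom}
The cocommutative class algebras are $\K[\G_1]$, $\Peak$, $\Val$ and $\Sym$.
\end{theorem}

\Proof
These four are cocommutative, being contained in $\Sym$. Conversely, by
Theorem \ref{th:main}, we may assume that $H\supset\Sym$. Cocommutativity
gives $\partial^+=\partial^-$ on $H$. Let $\sigma=ux$ end with an ascent. The
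words $(u,+\infty,x)$ and $(u,x,-\infty)$ have the same descents. As seen in
the proof of Proposition \ref{pr:monoid}, they are the only insertions of
$+\infty$ and of $-\infty$ in $\sigma$ with these descents. They are therefore
equivalent, and deleting their last letters gives $(u,+\infty)\sim\sigma$.
Similarly, $(u,-\infty)\sim\sigma$ if $\sigma$ ends with a descent. Hence
$H_d\subset\cA\cA_1$, and Lemma \ref{lem:depth} applies.
\qed

\begin{note}{\rm
The algebra of a shuffle-compatible statistic \cite{GZ} is commutative. So
Theorem \ref{th:cocom} includes the case of the statistics which are both
shuffle-compatible and substring-compatible. For these, the same list was
conjectured by Tang \cite{Tang}, who proved that any further example is
trivial up to length $6$.
}\end{note}

\subsection{The internal product}

We now regard the component of degree $n$ of $\FQSym$ as the group algebra of
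$\SG_n$, and write $\sigma\cdot\tau$ for the composition of permutations. The
components of $\Sym$ are Solomon's descent algebras.

\begin{theorem}
The class algebras whose homogeneous components are stable under composition
are $\K[\G_1]$, $\Peak$, $\Val$, $\Sym$ and $\FQSym$.
\end{theorem}

\Proof
The stability of $\Peak$ is Nyman's theorem \cite{Nym}, and $\Val$ is its
conjugate by the decreasing permutation $\omega$. Conversely, we may again
assume that $H\supset\Sym$. Then $\omega\in H$, and the multiplication by
$\omega$ permutes the classes. In particular, $213\sim312$ if and only if
$231\sim132$.

If these two relations fail, all classes of $\SG_3$ are singletons. An
elementary transposition of $\SG_n$ is determined by the patterns of its
factors of length $3$, so that it belongs to $H$. Hence $H=\FQSym$.

If they hold, then \eqref{eq:ins} and its complement give
\begin{equation}
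1324\sim2314,\quad1324\sim1423,\quad2413\sim3412,\quad3214\sim4213.
\end{equation}
Suppose that $1324\not\sim2413$. Then $\{2413,3412\}$ is a class, and $H$
contains its product with a descent class,
\begin{equation}
\begin{split}
&(2413+3412)\cdot(2134+3124+4123)\\
&\qquad=4213+1243+3241+4312+1342+2341.
\end{split}
\end{equation}
This is impossible, since $4213$ occurs and $3214$ does not. So
$1324\sim2413$, and multiplying by $\omega$ gives $4231\sim3142$. The good
congruence of $H$ thus contains
\begin{equation}
132\equiv312,\quad213\equiv231,\quad1324\equiv3142,\quad4231\equiv2413.
\end{equation}
These are the defining relations of the hypoplactic congruence, under which
two permutations are congruent iff their inverses have the same descents
\cite{NCSF4,Nov}. Therefore $H=\Sym$.
\qed

\begin{note}{\rm
The existence of a basis of class sums is essential in the last two theorems.
Patras and Reutenauer \cite{PaR} have constructed a cocommutative Hopf
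subalgebra of $\FQSym$ which is stable under composition and strictly contains
$\Sym$.
}\end{note}

\end{document}
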